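\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\def\I{\mathbb{I}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\Reg}{\operatorname{Reg}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\title{EdgeFDR: Learning Discovery Thresholds\\ without Holding Out Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A discovery threshold learned from hypothesis features can overfit the p-values to which it is applied. Existing methods guard against this by splitting the hypotheses, masking the p-values, or paying for the complexity of the model. We show that none of these is needed to assess the error rate \emph{at} the threshold, that is, the local false discovery rate that defines the optimal rule. Our procedure, \texttt{EdgeFDR}, maximizes the number of discoveries minus a multiple of the estimated number of false ones, on all the data and over an arbitrary class of functions. We prove that the in-sample estimate of the false discovery proportion at the learned boundary is valid in finite samples, both in expectation and with high probability. The guarantees hold in overlapping subgroups defined by the features, and they contain no term for the size of the model. We also show that the regret against the oracle rule is of order $v^{2/3}R^{1/3}+v$ up to logarithms, where $v$ is the dimension of the model and $R$ is the number of oracle discoveries. For grouped hypotheses, no procedure with the same guarantee improves on this rate at any regular distribution, even one that it knows in advance.
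\end{abstract}

\section{Introduction}
In a large screening study, each p-value usually comes with features, such as the position of a variant or the expression level of a gene. A threshold that depends on these features can find many more signals than a constant one. \texttt{NeuralFDR} \cite{xia2017} represents the threshold by a neural network and trains it to maximize a smoothed count of discoveries, subject to a bound on the estimated false discovery proportion (FDP).

This approach raises two questions. The first is about overfitting. \texttt{NeuralFDR} trains, validates and tests on different hypotheses, because a flexible network can bend its threshold around small null p-values. What can still be guaranteed if the network is trained on the very p-values that it tests? The second is about optimality. The best threshold has the same \emph{local} false discovery rate (FDR) at every feature value \cite[Theorem 2]{xia2017}. A bound on the overall FDP does not certify this, since strong discoveries in one region can hide a poor threshold in another. Can the local condition be guaranteed with finitely many hypotheses?

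The two questions turn out to have one answer. Training may pull null p-values inside the rejection region, but it cannot accumulate them on the boundary of that region. The reason is that a hypothesis on the boundary is one whose p-value affects the optimal value of the training objective, and no p-value can change that value by more than one discovery. This argument makes no reference to the size of the model.

\paragraph{Contribution.}
We propose \texttt{EdgeFDR}, which trains on all hypotheses at once, and prove four results. Theorem \ref{thm:mean} bounds the expected FDP at the learned boundary, for every sample size and every model class, under each reweighting of the hypotheses from a chosen linear space. Theorem \ref{thm:prob} gives a high-probability bound for the sigmoid-smoothed objective. It holds simultaneously for all approximate maximizers, again with no complexity term. Both results allow arbitrary dependence among the alternatives. Theorem \ref{thm:regret} bounds the regret in terms of the number of discoveries, so it covers arbitrarily small alternative proportions. Theorem \ref{thm:lower} matches this bound up to a logarithm, at each regular grouped model separately. Our validity results concern the boundary FDP. The corresponding statement for the FDP of the whole rejection region is false, as we show in Sec.~\ref{sec:ex}.

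\paragraph{Related works.}
The Benjamini--Hochberg procedure \cite{bh1995} has been extended to learned thresholds by cross validation or cross-weighting \cite{xia2017,ih2021}, by masking \cite{lf2018}, and with an error term given by a Rademacher complexity \cite{lb2019}. These methods control the overall FDR or FDP. The local FDR \cite{efron2001,sc2007} can be modeled as a function of features \cite{scott2015,lt2026}, but validity then depends on the quality of the fit.

The closest work is the support line procedure of Soloff, Xiang and Fithian \cite{sxf2024}. It uses a constant threshold and controls the probability that the last discovery is false, a criterion called the boundary FDR in \cite{xsf2025}. It is the special case of our procedure without features. Their proof differentiates the optimal value in one p-value, and Lemma \ref{lm:price}(i) extends that idea to arbitrary function classes. They also give a version that adapts to the null proportion, and a regret of order $n^{1/3}$ in our normalization. Later work treats further adaptive versions \cite{mx2026,mix2026}, compound p-values \cite{zbi2026}, and symmetric nulls \cite{soloff2026,xw2026}. To our knowledge, each of these calibrates a single cutoff on a given statistic. Applying one of them to a score learned from split or masked data would give a guarantee averaged over all features. Here the whole threshold function is learned from the unmasked test data, and the guarantee holds within subgroups.

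We borrow three further ideas. Obtaining guarantees over a linear space of reweightings from first-order conditions comes from conformal prediction \cite{gcc2025}. Controlling a derivative through the concentration of an optimal value is standard in spin glass theory \cite{panchenko2013}. The regret bound uses the familiar margin \cite{tsybakov2004} and offset symmetrization \cite{lrs2015} arguments.

\section{Preliminaries\label{sec:prel}}
For $i=1,\dots,n$, hypothesis $i$ has a p-value $P_i\in(0,1)$, a feature $\X_i\in\mathcal X$, and an unobserved label $H_i$, equal to $0$ for a null and $1$ for an alternative. For a function $f$ on $\mathcal X$ we write $f_i=f(\X_i)$. A threshold $t$ rejects hypothesis $i$ when $P_i\le t_i$. It makes $D(t)$ discoveries, of which $FD(t)$ are false.

Lemma \ref{lm:price} and Theorems \ref{thm:mean} and \ref{thm:prob} treat the features and labels as fixed. They use only the following assumption.
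\begin{quote}
\textbf{(A)} The p-values have a joint density. Each null p-value is uniform on $(0,1)$ and independent of the vector of all other p-values.
\end{quote}
For the remaining results we use the two-groups model, in which the triples $(P_i,\X_i,H_i)$ are i.i.d.\ and
\begin{align}\label{eq:model}
\P(H_i=0\mid \X_i=\x)=\pi_0(\x),\qquad
P_i\mid (H_i,\X_i=\x)\sim\begin{cases}\text{Unif}(0,1),&H_i=0,\\ g_1(\cdot\mid\x),&H_i=1.\end{cases}
\end{align}
This model satisfies (A) given the features and labels. The p-value density is $g=\pi_0+(1-\pi_0)g_1$, and the local FDR is $\ell(p,\x)=\pi_0(\x)/g(p\mid\x)$. Thus $\ell_i=\ell(P_i,\X_i)$ is the posterior probability that hypothesis $i$ is null. Rejecting when $\ell_i\le\alpha$ maximizes the expectation of $D-FD/\alpha$ \cite{sc2007}. We call this the oracle rule. Throughout, $\alpha\in(0,1)$ is a target for the local FDR.

To measure the local FDR of a threshold without a model, we count nulls along its boundary. Let $\lambda_i\ge0$ be a weight expressing how close hypothesis $i$ is to the boundary. The weights are specified in Sec.~\ref{sec:method}.

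\begin{definition} (Boundary FDP)
For a function $f\ge0$, the boundary count and the false boundary count are
\[
B(f)=\sum_{i=1}^n\lambda_if_i,\qquad FB(f)=\sum_{i:H_i=0}\lambda_if_i .
\]
The boundary FDP is $bFDP(f)=FB(f)/B(f)$, with $0/0=0$.
\end{definition}

\paragraph{Motivating example.}
Suppose that each hypothesis pairs a variant with a gene. The variant may be near to or far from the gene, conserved or not, common or rare. These categories overlap, so we cannot analyze each of them separately. An investigator who follows up on distant variants wants to know that the threshold is in the right place for them. This is the statement $bFDP(f)\lesssim\alpha$, with $f$ the indicator of a distant variant. We would like it to hold for every category, while the threshold remains free to depend on the features in a complicated way.

\section{Algorithm Description\label{sec:method}}
The procedure has three ingredients: a model, a training objective, and an estimate of the boundary FDP.

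\textbf{First}, we choose a $d$-dimensional linear space $\cF$ of functions on $\mathcal X$ that contains the constants. It should contain the indicators of the subgroups of interest. Let $\cF_+$ be the set of $f\in\cF$ for which $f_1,\dots,f_n$ are nonnegative and not all zero. The model is any nonempty class $\cS$ of real functions on $\mathcal X$ such that
\begin{align}\label{eq:shift}
s\in\cS,\ f\in\cF\quad\Longrightarrow\quad s+f\in\cS .
\end{align}
Every architecture satisfies \eqref{eq:shift} once a linear term from $\cF$ is added to its output. We fix a cap $\tau\in(0,1/2]$ and turn $s$ into the threshold $\clip(s)=\min\{\max\{s,0\},\tau\}$. Only the vector $(s_1,\dots,s_n)$ matters for training. Let $\bar\cS$ be the closure in $[-\infty,\infty]^n$ of the set of these vectors.

\textbf{Second}, we maximize an estimate of $D-FD/\alpha$. For a bandwidth $h\in[0,\tau]$, let
\[
\psi(u)=\begin{cases}\I_{\{u\ge0\}},&h=0,\\ 1/(1+e^{-u/h}),&h>0,\end{cases}
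\qquad \Psi(u)=\int_0^\tau\psi(u-p)\,dp .
\]
The objective and its optimal value are
\begin{align}\label{eq:obj}
J(s;P)=\sum_{i:P_i\le\tau}\psi(s_i-P_i)-\frac1\alpha\sum_{i=1}^nc_i\Psi(s_i),
\qquad V(P)=\max_{s\in\bar\cS}J(s;P).
\end{align}
The maximum exists because $J$ is upper semicontinuous and $\bar\cS$ is compact. For $h=0$ the objective is $D(t)-\alpha^{-1}\sum_ic_it_i$ with $t=\clip(s)$. For $h>0$ it uses sigmoid smoothing, as in \cite{xia2017}. The estimate $\sum_i t_i$ of $FD(t)$ appears in the closing note of that paper, where it is credited to Ignatiadis.

We allow two choices of the costs $c_i$:
\[
\text{plain: } c_i=1,\qquad\qquad \text{adaptive: } c_i=2\,\I_{\{P_i>1/2\}}+\rho_i .
\]
The adaptive costs account for the null proportion. The pseudo-counts $\rho_i\ge0$ depend only on the features and satisfy
\begin{align}\label{eq:rho}
\sum_i\rho_i=2d,\qquad \sum_i\rho_if_i\ge2\max_if_i\quad\text{for all }f\in\cF_+ .
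\end{align}
They exist by Lemma \ref{lm:rho}. For $d=1$ they give the familiar ``$+1$'' of \cite{sts2004}.

\textbf{Third}, we define the boundary weights as the sensitivities of the objective to the p-values. If $h>0$, the weights of a fit $s$ are
\begin{align}\label{eq:lambda}
\lambda_i=\psi'(s_i-P_i)\,\I_{\{P_i\le\tau\}} .
\end{align}
This is a kernel of width $h$ around the threshold, and it is already computed during backpropagation. If $h=0$, we set $\lambda_i=-\partial V/\partial p_i$, evaluated at $P$. This derivative exists almost surely, and it vanishes unless $P_i$ lies exactly on the optimal threshold (Supp.~\ref{sec:pf1}).

\begin{definition} (The in-sample estimator)
Let $\widehat{FB}(f)=\sum_ic_if_i$ and $\widehat{bFDP}(f)=\widehat{FB}(f)/B(f)$. Let $a$ be the left derivative of $\Psi$, with $a(\pm\infty)=0$. The active fraction of a fit $s$ is
\[
A(f)=\frac{\sum_ic_if_i\,a(s_i)}{\sum_ic_if_i}\in[0,1].
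\]
\end{definition}
For $h=0$ we have $a(u)=\I_{\{0<u\le\tau\}}$. So $A(f)$ is the weighted fraction of hypotheses whose threshold is neither switched off nor cut by the cap. It is computed from the data. The estimator $\widehat{FB}$ is what one would use for a threshold fixed in advance, and the next lemma explains why it survives training.

\begin{lemma}\label{lm:price} (Boundary weights)
Assume (A), and let $\hat s$ maximize \eqref{eq:obj}. Almost surely,
\begin{enumerate}
\item[(i)] $\E[\lambda_i\mid (P_j)_{j\ne i}]\le1$ for every null $i$;
\item[(ii)] $A(f)\,\widehat{FB}(f)\le\alpha B(f)\le\widehat{FB}(f)$ for every $f\in\cF_+$.
\end{enumerate}
\end{lemma}

\begin{remark}
By (i), each $\lambda_i$ is an e-value, although $P_i$ was used in training. By (ii), training brings the estimate $\widehat{bFDP}(f)$ into $[\alpha,\alpha/A(f)]$ for all $f\in\cF_+$ at once. No rescaling on a validation set is needed.
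\end{remark}

\begin{algorithm}
\caption{\texttt{EdgeFDR}\label{alg}}
\begin{algorithmic}[1]
\State Choose $\cF$, $\cS$, $\tau$, $h$ and the type of costs without looking at the p-values.
\State Train $\hat s$ on all $n$ hypotheses by maximizing \eqref{eq:obj}.
\State Reject hypothesis $i$ if $P_i\le\hat t_i=\clip(\hat s_i)$.
\State Report the discoveries, with $\widehat{bFDP}(f)$ and $A(f)$ for each subgroup $f$ of interest.
\end{algorithmic}
\end{algorithm}

\section{Examples\label{sec:ex}}
We describe Alg.~\ref{alg} for five models. In the first four, $h=0$ and the costs are plain.

\paragraph{No features.}
Let $\cS=\cF$ be the constants, and let $\alpha\le\tau$. The threshold is the order statistic $P_{(k)}$ that maximizes $k-nP_{(k)}/\alpha$, with $P_{(0)}=0$. This is the support line procedure. All the boundary weight sits on the last discovery.

\paragraph{Disjoint groups.}
Let $\cS=\cF$ be the functions that are constant on each of $d$ groups, and let $f$ indicate one group. If the group has a discovery, its threshold is its largest rejected p-value and $A(f)=1$. Hence $A(f)\,bFDP(f)$ is the indicator that the group has a discovery and its last discovery is false. The same is true with adaptive costs.

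\paragraph{Monotone thresholds.}
Suppose that $\mathcal X$ has a partial order $\preceq$ in which larger features are more promising. Let $\cS$ be all nondecreasing functions and $\cF$ the constants. The smallest threshold that rejects a set $\mathcal R\subseteq\{i:P_i\le\tau\}$ is
\begin{align}\label{eq:mono}
t_j=\max\{P_i:i\in\mathcal R,\ \X_i\preceq\X_j\},\qquad\max\emptyset=0 .
\end{align}
The sum $\sum_jt_j$ is a submodular function of $\mathcal R$. So \eqref{eq:obj} can be maximized exactly in polynomial time \cite{schrijver2000}, in any feature dimension.

\paragraph{Complete overfitting.}
Let $\cS$ be all functions, with distinct features and $\alpha<\tau$, and suppose that every hypothesis is null. The fit rejects each $P_i<\alpha$ with $\hat t_i=P_i$ and $\lambda_i=1/\alpha$, and it sets the other thresholds to zero. The in-sample estimate $\sum_i\hat t_i/D(\hat t)$ of the ordinary FDP tends to $\alpha/2$, while the true FDP is $1$. In contrast, $\widehat{bFDP}(1)$ tends to the correct value $1$, and $A(1)$ tends to $\alpha$. The overfitting is visible without any held-out data.

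\paragraph{Neural networks.}
Let $\cS$ consist of the functions $N_{\mathbf w}(\x)+f(\x)$, where $N_{\mathbf w}$ is a network of any width and depth and $f\in\cF$. Take $h>0$. The derivative of $J$ in the direction $f\in\cF_+$ is $B(f)-A(f)\widehat{FB}(f)/\alpha$. So $\widehat{bFDP}(f)=\alpha/A(f)$ as soon as the linear term has been trained to stationarity.

\section{Theoretical Guarantees\label{sec:theory}}
\paragraph{Boundary FDP control without cross validation.}
The first two results place no restriction on $\cS$ beyond \eqref{eq:shift}.

\begin{theorem}\label{thm:mean} (Control in expectation)
Assume (A), and let $\hat s$ maximize \eqref{eq:obj}, with any $h\in[0,\tau]$ and either choice of costs. For every $f\in\cF_+$,
\[
\E\left[\frac{FB(f)}{\widehat{FB}(f)}\right]\le1
\qquad\text{and}\qquad
\E\big[A(f)\,bFDP(f)\big]\le\alpha .
\]
With plain costs, both bounds can be multiplied by the null proportion $\sum_{i:H_i=0}f_i/\sum_if_i$.
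\end{theorem}

\begin{remark}
The factor $A(f)$ extends the convention that a group with no discoveries makes no error. It cannot be removed. In the overfitting example of Sec.~\ref{sec:ex}, $\E[bFDP(1)]\to1$, and both bounds hold with equality. If we report discoveries only when $A(f)\ge1-\epsilon$, then the reported boundary FDP has expectation at most $\alpha/(1-\epsilon)$.
\end{remark}

For monotone thresholds, the guarantee passes from the hypotheses on the boundary to the threshold of every hypothesis.

\begin{corollary}\label{cor:mono} (Local FDR along a monotone threshold)
In model \eqref{eq:model}, suppose that $\ell(p,\x)$ is nonincreasing in $\x$. The monotone threshold of Sec.~\ref{sec:ex} satisfies
\[
\E\left[\frac1n\sum_{j:\hat t_j>0}\ell(\hat t_j,\X_j)\right]\le\alpha\,\E[\pi_0(\X_1)] .
\]
\end{corollary}
If $\ell$ is also nondecreasing in $p$, then $\ell(\hat t_j,\X_j)$ bounds the local FDR of every discovery with feature $\X_j$.

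With smoothing, many hypotheses share the boundary weight, and we can control the realized proportion. Exact optimization is no longer required.

\begin{theorem}\label{thm:prob} (Control with high probability)
Assume (A), let $0<h\le\tau$, and use either choice of costs. Fix $\beta\in(0,1)$, $\delta\ge0$, and a function $f:\mathcal X\to[0,1]$ that is nonzero on $m\ge1$ hypotheses. Put $L=\log(4/\beta)$, and suppose that
\[
\Delta=\left(\frac{6\sqrt{m\tau L}+2L+\delta}{mh}\right)^{1/2}\le1 .
\]
With probability at least $1-\beta$, every $s\in\bar\cS$ with $J(s;P)\ge V(P)-\delta$ satisfies
\[
FB(f)\le\widehat{FB}(f)+4m\Delta .
\]
In particular, if the costs are plain and $f$ indicates a subgroup, then every such $s$ has
\[
bFDP(f)\le(1+4\Delta)\,\widehat{bFDP}(f).
\]
\end{theorem}

\begin{remark}
When $h\asymp\tau$ and $\delta=O(\sqrt{m\tau})$, we have $\Delta=O((L/(m\tau))^{1/4})$. This is the same for a constant threshold and for a network with more parameters than hypotheses. A union bound gives unconditional control. Train several models, possibly at different values of $\alpha$, and report any one whose estimates are at most a target $q$ in all subgroups, or none if there is no such model. If each model is trained to within $\delta$ with plain costs, then with probability $1-\beta$ all reported boundary FDPs are at most $(1+4\Delta)q$. Here $L=\log(4M/\beta)$, where $M$ is the number of pairs of a model and a subgroup.
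\end{remark}

\paragraph{Optimal decision rule with finitely many hypotheses.}
The size of the model does matter for power. We now work in model \eqref{eq:model}, with the following condition.
\begin{quote}
\textbf{(M)} The density $g_1(p\mid\x)$ vanishes for $p>1/2$. There are $t^*:\mathcal X\to[0,\tau]$ and $\kappa\in(0,1]$ such that, for $p<1/2$, the difference $\alpha g(p\mid\x)-\pi_0(\x)$ is nonnegative below $t^*(\x)$, is nonpositive above it, and has absolute value at least $\kappa\pi_0(\x)\min\{1,|p/t^*(\x)-1|\}$.
\end{quote}
The minimum is read as $1$ if $t^*(\x)=0$. For example, if $g_1(p\mid\x)\propto p^{-1/2}$ on $(0,1/2)$, then (M) holds with $\kappa=(1-\alpha)/4$ whenever $t^*\le\tau$, however rare the alternatives are. The function $t^*$ is the oracle threshold. The regret of a possibly data-dependent threshold $t$ is
\begin{align}\label{eq:regret}
\Reg(t)&=\E\big[D(t^*)-FD(t^*)/\alpha\big]-\E\big[D(t)-FD(t)/\alpha\big]\nonumber\\
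&=\E\sum_{i=1}^n\Big(\frac{\ell_i}{\alpha}-1\Big)\big(\I_{\{P_i\le t_i\}}-\I_{\{P_i\le t_i^*\}}\big).
\end{align}
Every term of the sum is nonnegative. Let $\xi$ be a standard logistic variable independent of the data, and define the approximation error
\[
\mathcal E=\inf_{s\in\cS}\E_\xi\Reg(\clip(s-h\xi)).
\]
It is zero if $h=0$ and $t^*\in\cS$. Let $v$ be the pseudo-dimension of $\cS$, the VC dimension of the sets $\{(p,\x)\in\mathbb R\times\mathcal X:p\le s(\x)\}$. As usual, we assume that suprema over $\cS$ are measurable.

\begin{theorem}\label{thm:regret} (Regret)
Assume \eqref{eq:model} and (M), with $n\ge2$ and $v<\infty$. Use adaptive costs, and let $J(\hat s;P)\ge V(P)-\delta$. Put $R=\E[D(t^*)]$ and
\[
y=\min\{1,(v\log n/R)^{1/3}\},\qquad
\Gamma=\mathcal E+\delta+R^{1/3}(v\log n)^{2/3}+v\log n .
\]
There is a constant $C$, depending only on $\alpha$ and $\kappa$, such that
\[
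\Reg(\hat t)\le C\Gamma,\qquad
\E\sum_{i=1}^nc_i\big(1-a(\hat s_i)\big)\min\{t_i^*,\tau-t_i^*\}\le C\Gamma/y .
\]
\end{theorem}

\begin{remark}
The estimation terms are $o(R)$ once $R\gg v\log n$. For ReLU networks with $W$ weights and depth $k$, we have $v=O(Wk\log W)$ \cite{bhlm2019}. The second bound shows that the active fraction is close to one when the model can be learned. Suppose that $t^*/\tau$ is bounded away from $0$ and $1$, that $R\asymp n\tau$, and that $\Gamma=O(y^2R)$. Then $\E[(1-A(1))\widehat{FB}(1)]=O(yn)$.
\end{remark}

The last result shows that this regret is the price of boundary control itself. It holds at each distribution separately, so it also applies to a procedure designed for that distribution.

\begin{theorem}\label{thm:lower} (Lower bound)
Let $\X_i$ be uniform on $d$ groups. Consider any procedure that rejects, in each group, all p-values up to a data-dependent cutoff. Suppose that for every choice of $\pi_0$ and $g_1$ in \eqref{eq:model}, and for every group, the probability that the group has a discovery and its last discovery is false is at most $\alpha$.

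Take a model in which $\pi_0>0$ and $g$ are the same in all groups, and the oracle rejects exactly when $p\le t^*$, for some $t^*\in(0,1/2]$. Suppose that, for some $\kappa>0$ and $K\ge1$,
\[
\kappa|p/t^*-1|\le|\ell(p)/\alpha-1|\le K|p/t^*-1|\qquad\text{whenever }|p/t^*-1|\le\frac1{2K}.
\]
Put $R_0=n\pi_0t^*/\alpha$. There are constants $c,r_0>0$, depending only on $\alpha,\kappa,K$, such that if $R_0\ge r_0d$, then the regret of the procedure in this model is at least $c\,d^{2/3}R_0^{1/3}$.
\end{theorem}

\begin{remark}
By Theorem \ref{thm:mean}, \texttt{EdgeFDR} with disjoint groups and $h=0$ is such a procedure. It has $v=d$ and $\mathcal E=0$. We always have $R_0\le R$, and $R\le2R_0$ in the example following (M). Whenever (M) holds and $R\asymp R_0$, Theorems \ref{thm:regret} and \ref{thm:lower} agree up to a factor of order $\log n$.
\end{remark}

\section{Discussion}
A threshold trained by maximizing \eqref{eq:obj} comes with a valid estimate of its own local FDR, in each chosen subgroup and for any architecture. An oversized model may lose power and switch off much of its threshold, but the estimate remains valid.

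Several limitations remain. The guarantees do not cover the FDP of the whole rejection region. They require global optimization, exactly in Theorem \ref{thm:mean} and to within $\delta\ll mh$ in Theorem \ref{thm:prob}. This is tractable for groups and monotone thresholds, but it cannot in general be verified for a network trained by gradient descent. The proofs use independence of the null p-values, so they do not cover linkage disequilibrium. We do not know whether the exponent $1/4$ in Theorem \ref{thm:prob} is necessary for large models. Finally, this paper is theoretical, and we have not evaluated the procedure on data.

\clearpage
\begin{center}\textbf{\large Supplemental Materials}\end{center}
\appendix

\section{Proofs of the Theoretical Results}
For both $h=0$ and $h>0$, the logistic variable $\xi$ gives the representations
\begin{align}\label{eq:xi}
\psi(u-p)=\P_\xi(p\le u-h\xi),\qquad \Psi(u)=\E_\xi\clip(u-h\xi),\qquad a(u)=\P_\xi(0<u-h\xi\le\tau).
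\end{align}
In particular, $\Psi$ is nondecreasing and $1$-Lipschitz, with values in $[0,\tau]$.

\subsection{Proof of Lemma \ref{lm:price}\label{sec:pf1}}
\begin{proof}
Call a product of $n$ intervals, each one of $(0,\tau)$, $(\tau,1/2)$ and $(1/2,1)$, a \emph{cell}. The costs and the set $\{i:p_i\le\tau\}$ are constant on a cell. Let $p,p'$ lie in the same cell, and put $\epsilon=\|p-p'\|_\infty$. For $s\in\bar\cS$ we have $s+\epsilon\in\bar\cS$, because $\cF$ contains the constants, and
\[
J(s+\epsilon;p')\ge J(s;p)-\frac\epsilon\alpha\sum_ic_i .
\]
So $V$ is Lipschitz on each cell. By Rademacher's theorem and (A), almost surely $P$ lies in a cell and $V$ is differentiable at $P$. We work on this event.

The function $J(\hat s;\cdot)$ is at most $V$ and equals it at $P$. Hence its partial derivatives at $P$, where they exist, equal those of $V$. For $h>0$ this shows that the weights \eqref{eq:lambda} are $\lambda=-\nabla V(P)$. For $h=0$ that identity is the definition, and the same observation shows that $\lambda_i=0$ unless $P_i=\hat s_i<\tau$.

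(i) Fix the p-values other than the $i$-th. As a function of $p_i$, the value $V$ is constant on $(\tau,1/2)$ and on $(1/2,1)$. On $(0,\tau)$, the variable $p_i$ enters $J$ only through $\psi(s_i-p_i)$, which is nonincreasing in $p_i$ and takes values in $[0,1]$. So $V$ is nonincreasing there, with total decrease at most $1$. Therefore $\lambda_i\ge0$, and for a null $i$,
\[
\E[\lambda_i\mid(P_j)_{j\ne i}]=\int_0^\tau-\frac{\partial V}{\partial p_i}\,dp_i\le1 .
\]

(ii) Identify $f$ with the vector $(f_1,\dots,f_n)$. For small $|\epsilon|$, the point $P+\epsilon f$ lies in the same cell as $P$, and $\hat s+\epsilon f\in\bar\cS$. Shifting both by $\epsilon f$ leaves the first sum in \eqref{eq:obj} unchanged. Thus
\[
-\epsilon B(f)+o(\epsilon)=V(P+\epsilon f)-V(P)\ge-\frac1\alpha\sum_ic_i\big[\Psi(\hat s_i+\epsilon f_i)-\Psi(\hat s_i)\big].
\]
For $\epsilon>0$ the right side is at least $-\epsilon\widehat{FB}(f)/\alpha$, which gives the upper bound. For $\epsilon<0$ it equals $|\epsilon|\alpha^{-1}\sum_ic_if_ia(\hat s_i)+o(\epsilon)$, which gives the lower bound.
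\end{proof}

\subsection{Proofs of Theorem \ref{thm:mean} and Corollary \ref{cor:mono}}
\begin{proof}[Proof of Theorem \ref{thm:mean}]
By Lemma \ref{lm:price}(ii), $A(f)\,bFDP(f)\le\alpha FB(f)/\widehat{FB}(f)$. So it is enough to prove the first bound. With plain costs, $\widehat{FB}(f)=\sum_if_i$ is deterministic, and Lemma \ref{lm:price}(i) gives $\E[FB(f)]\le\sum_{i:H_i=0}f_i$.

With adaptive costs, write $b_i=2\,\I_{\{P_i>1/2\}}$ and $C_i=\widehat{FB}(f)-b_if_i$. The variable $C_i$ does not depend on $P_i$. By \eqref{eq:rho}, it is positive and at least $\sum_jb_jf_j$. If $\lambda_i>0$, then $P_i\le\tau\le1/2$, so $\widehat{FB}(f)=C_i$. For a null $i$, Lemma \ref{lm:price}(i) and $\E[b_i]=1$ now give
\[
\E\left[\frac{\lambda_if_i}{\widehat{FB}(f)}\right]
=\E\left[\frac{\lambda_if_i}{C_i}\right]
\le\E\left[\frac{f_i}{C_i}\right]
=\E\left[\frac{b_if_i}{C_i}\right]
\le\E\left[\frac{b_if_i}{\sum_jb_jf_j}\right],
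\]
with $0/0=0$. The sum of the right side over $i$ is at most $1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mono}]
Let $\mathcal R$ be the rejection set. All costs are positive, so $\hat t$ is given by \eqref{eq:mono}. For $p$ near $P$,
\[
V(p)\ge|\mathcal R|-\frac1\alpha\sum_j\max\{p_i:i\in\mathcal R,\ \X_i\preceq\X_j\},
\]
with equality at $P$. The p-values are almost surely distinct, so the right side is affine near $P$. Comparing gradients gives $\alpha\lambda_i=\#\{j:\hat t_j=P_i\}$. Each $j$ with $\hat t_j>0$ is counted by exactly one $i$, and that $i$ has $\X_i\preceq\X_j$. Hence $\ell(\hat t_j,\X_j)\le\ell_i$, and
\[
\sum_{j:\hat t_j>0}\ell(\hat t_j,\X_j)\le\alpha\sum_i\lambda_i\ell_i .
\]
The weights are functions of the p-values and features. Therefore $\E\sum_i\lambda_i\ell_i=\E\sum_{i:H_i=0}\lambda_i$, which is at most $n\E[\pi_0(\X_1)]$ by Lemma \ref{lm:price}(i).
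\end{proof}

\subsection{Proof of Theorem \ref{thm:prob}}
\begin{proof}
We rotate the null p-values slightly toward zero. A fit with too many nulls on its boundary would gain a lot from this. But the rotation preserves the law of the data, so the optimal value cannot change by much.

Let $\mathcal N=\{i:H_i=0,\ f_i>0\}$, let $F_0=\sum_{i\in\mathcal N}f_i\le m$, and put $\epsilon=h\Delta\le\tau$. Define
\[
P_i'=\begin{cases}
P_i-\epsilon f_i,& i\in\mathcal N,\ \epsilon f_i<P_i\le1/2,\\
P_i-\epsilon f_i+1/2,& i\in\mathcal N,\ P_i\le\epsilon f_i,\\
P_i,&\text{otherwise.}
\end{cases}
\]
Let $W$ be the number of indices in the second case. The costs are the same at $P$ and at $P'$.

\emph{Step 1: a deterministic inequality.}
The sigmoid satisfies $|\psi''|\le\psi'/h$, so $\psi'(u+z)\ge e^{-z/h}\psi'(u)$ for $z\ge0$. Integrating and using $1-e^{-x}\ge x/(1+x)$, we get
\begin{align}\label{eq:sig}
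\psi(u+\epsilon f_i)\ge\psi(u)+h\big(1-e^{-\epsilon f_i/h}\big)\psi'(u)\ge\psi(u)+\frac{\epsilon f_i}{1+\Delta}\psi'(u).
\end{align}
Fix $s\in\bar\cS$ with its weights \eqref{eq:lambda}, and consider the term of $i\in\mathcal N$ in the first sum of \eqref{eq:obj}. If $\epsilon f_i<P_i\le\tau$, then by \eqref{eq:sig} the term increases by at least $\epsilon f_i\lambda_i/(1+\Delta)$ when $P$ is replaced by $P'$. The same holds if $P_i>\tau$, because the old term and $\lambda_i$ are both zero. If $P_i\le\epsilon f_i$, then the old term plus $\epsilon f_i\lambda_i/(1+\Delta)$ is at most $1$ by \eqref{eq:sig}, and the new term is nonnegative. Summing over $i$,
\[
V(P')\ge J(s;P')\ge J(s;P)+\frac{\epsilon}{1+\Delta}FB(f)-W .
\]
So every $s$ with $J(s;P)\ge V(P)-\delta$ satisfies
\begin{align}\label{eq:det}
FB(f)\le\frac{1+\Delta}{\epsilon}\big(V(P')-V(P)+W+\delta\big).
\end{align}
The right side does not involve $s$.

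\emph{Step 2: concentration.}
Condition on the p-values outside $\mathcal N$ and on the indicators $\I_{\{P_i>1/2\}}$ for $i\in\mathcal N$. Then $V(P)$ is a function of at most $m$ independent variables, each uniform on $(0,1/2]$. The map $P\mapsto P'$ rotates each of them modulo $1/2$. So $V(P)$ and $V(P')$ have the same conditional law, and in particular the same conditional mean $\mu$.

As a function of one of these variables, $V$ has oscillation at most $1$ and is constant on $(\tau,1/2]$. Averaging over other variables preserves both properties. Hence the increments of the Doob martingale of $V(P)$ are bounded by $1$ and have conditional variance at most $2\tau$. By Lemma \ref{lm:freedman}, each of the inequalities
\[
V(P')\le\mu+2\sqrt{m\tau L}+\tfrac23L,\qquad V(P)\ge\mu-2\sqrt{m\tau L}-\tfrac23L
\]
fails with probability at most $e^{-L}$. Unconditionally, $W$ is a sum of independent Bernoulli variables with total mean $\epsilon F_0\le m\tau$. By the same lemma, $W\le\epsilon F_0+\sqrt{2m\tau L}+\frac23L$ except with probability $e^{-L}$. When all three inequalities hold,
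\[
V(P')-V(P)+W+\delta\le\epsilon F_0+6\sqrt{m\tau L}+2L+\delta=\epsilon(F_0+m\Delta).
\]
By \eqref{eq:det}, $FB(f)\le(1+\Delta)(F_0+m\Delta)\le F_0+3m\Delta$.

\emph{Step 3: the costs.}
With plain costs, $F_0\le\widehat{FB}(f)$. With adaptive costs, Hoeffding's inequality gives
\[
\widehat{FB}(f)\ge\sum_{i\in\mathcal N}2f_i\I_{\{P_i>1/2\}}\ge F_0-\sqrt{2mL}
\]
except with probability $e^{-L}$. Also $\sqrt{2mL}\le m\Delta$, because $m\Delta^2\ge2L$. The total failure probability is at most $4e^{-L}=\beta$. For the last assertion, use $\widehat{FB}(f)=m$ and divide by $B(f)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:regret}}
\begin{proof}
Write $b_i=2\,\I_{\{P_i>1/2\}}$. By (M), $\E[b_i\mid\X_i]=\pi_0(\X_i)$. For a threshold $t$ with values in $[0,\tau]$, put $I_i(t)=\I_{\{P_i\le t_i\}}-\I_{\{P_i\le t_i^*\}}$. With $\theta=\kappa y/(2\alpha)$, define
\[
G(t)=\sum_i\Big[I_i(t)-\frac{b_i}{\alpha}(t_i-t_i^*)\Big],\qquad
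Q(t)=\sum_i\Big(\frac{\ell_i}{\alpha}-1\Big)I_i(t)+\theta\sum_ib_i|t_i-t_i^*| .
\]
For a fixed function $t$ we have $\E[G(t)]=-\Reg(t)$.

\emph{Step 1: the margin.}
For fixed $t$, let $\nu(t)=n\E[\pi_0(\X_1)|t_1-t_1^*|]$. The regret is $n$ times the expected integral of $|g-\pi_0/\alpha|$ over the interval between $t_1$ and $t_1^*$. The part of this interval within distance $yt_1^*$ of $t_1^*$ has length at most $yt_1^*$. On the rest, (M) gives $|g-\pi_0/\alpha|\ge\kappa y\pi_0/\alpha$. Also $n\E[\pi_0(\X_1)t_1^*]\le\alpha R$, since $\pi_0\le\alpha g$ below $t^*$. Hence
\begin{align}\label{eq:margin}
\nu(t)\le\alpha yR+\frac{\alpha}{\kappa y}\Reg(t).
\end{align}

\emph{Step 2: a uniform bound.}
Let $Z=\sup_t[Q(t)+2G(t)]$, where $t$ ranges over $\{\clip(s):s\in\cS\}$. Take independent $U_i\sim\text{Unif}(0,1)$, independent of the data, and put $I_i'(t)=\I_{\{U_i\le t_i\}}-\I_{\{U_i\le t_i^*\}}$. Define
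\[
u_i(t)=\Big(\frac{\ell_i}{\alpha}+1\Big)I_i(t)-\frac{2b_i}{\alpha}I_i'(t)+\theta b_i|I_i'(t)| .
\]
Then $Q(t)+2G(t)=\E_U\sum_iu_i(t)$, so $\E[Z]\le\E\sup_t\sum_iu_i(t)$. By \eqref{eq:margin},
\[
n\E[u_1(t)]=-\Reg(t)+\theta\nu(t)\le-\tfrac12\Reg(t)+\tfrac12y^2R .
\]
Since $\tau\le1/2$, at most one of $I_i$ and $b_i$ is nonzero. Also $\theta\le1/(2\alpha)$. So $|u_i|\le5/\alpha$ and
\[
u_i^2\le\frac2\alpha\Big(\frac{\ell_i}{\alpha}+1\Big)|I_i|+\frac{25}{2\alpha^2}\,b_i|I_i'| .
\]
We have $\ell_i/\alpha+1\le2\ell_i/\alpha+|\ell_i/\alpha-1|$ and $n\E[\ell_1|I_1|]=n\E[b_1|I_1'|]=\nu(t)$. Using \eqref{eq:margin} again,
\[
n\E[u_1(t)^2]\le\frac{17}{\alpha^2}\nu(t)+\frac2\alpha\Reg(t)\le\frac{17yR}{\alpha}+\frac{19}{\alpha\kappa y}\Reg(t).
\]
With $\eta=\alpha\kappa y/38$, we obtain $n\E[u_1(t)]+\eta n\E[u_1(t)^2]\le y^2R$ for every $t$.

The value $u_i(\clip(s))$ depends on $s$ only through $\I_{\{P_i\le s_i\}}$ and $\I_{\{U_i\le s_i\}}$. By Sauer's lemma, these functions give at most $(4n+1)^v$ different vectors on $2n$ observations. Lemma \ref{lm:offset} therefore gives
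\begin{align}\label{eq:Z}
\E[Z]\le y^2R+\frac{115\,v\log(4n+1)}{\alpha\kappa y}
\le C\big(R^{1/3}(v\log n)^{2/3}+v\log n\big).
\end{align}

\emph{Step 3: the trained threshold.}
Let $\bar Q(s)=\E_\xi Q(\clip(s-h\xi))$, and define $\bar G$ in the same way. Since $s-h\xi\in\cS$, we have $\bar Q(s)+2\bar G(s)\le Z$ for $s\in\cS$. This extends to $\bar\cS$. For $h>0$, the left side is continuous in $s$. For $h=0$, suppose that $s^k\to s$, and choose constants $\epsilon_k\to0$ with $s_i^k+\epsilon_k\ge s_i$ whenever $s_i$ is finite. Then $s^k+\epsilon_k$ eventually rejects the same hypotheses as $s$, and its thresholds converge to those of $s$.

By \eqref{eq:xi}, $J(s;P)$ equals $\bar G(s)-\alpha^{-1}\sum_i\rho_i\Psi(s_i)$ plus a term that does not depend on $s$. By \eqref{eq:rho}, $0\le\sum_i\rho_i\Psi(s_i)\le2d\tau\le d$. So for any fixed $s\in\cS$ we have $\bar G(\hat s)\ge\bar G(s)-\delta-d/\alpha$. Taking expectations and optimizing over $s$,
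\[
\E[\bar Q(\hat s)]\le\E[Z]+2\mathcal E+2\delta+2d/\alpha\le C\Gamma .
\]
The last step uses \eqref{eq:Z} and $d\le v$, which holds because $\cS$ contains a translate of $\cF$.

All terms of $Q$ are nonnegative. For each $i$, the thresholds $\clip(\hat s_i-h\xi)$ and $\hat t_i$ make the same decision with $\xi$-probability at least $1/2$. So the first sum in $Q$ gives $\Reg(\hat t)\le2\E[\bar Q(\hat s)]$. Next, by \eqref{eq:xi},
\[
\E_\xi|\clip(\hat s_i-h\xi)-t_i^*|\ge\big(1-a(\hat s_i)\big)\min\{t_i^*,\tau-t_i^*\}.
\]
So the second sum in $Q$ gives the second assertion with $b_i$ in place of $c_i$. Replacing $b_i$ by $c_i$ adds at most $\tau\sum_i\rho_i\le d$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}
\begin{proof}
Put $r=R_0/d$ and $u_0=1/(2K)$. For $|p/t^*-1|\le u_0$ we have $\ell(p)/\alpha\in[1/2,3/2]$, and so
\begin{align}\label{eq:gbounds}
\frac{2\pi_0}{3\alpha}\le g(p)\le\frac{2\pi_0}{\alpha}.
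\end{align}
Fix a group. Let $T$ be its largest rejected p-value, with $T=0$ if there is none, and let $Y=\min\{u_0,|T/t^*-1|\}$. Let $Q_0$ be the sum of the terms of \eqref{eq:regret} that belong to this group. It is enough to show that $\E[Q_0]\ge cr^{1/3}$.

\emph{Step 1: small regret forces $T$ to be close to $t^*$.}
Let $0<u\le u_0$. If $Y\ge u$, then the procedure disagrees with the oracle on all p-values of the group in one of the intervals
\[
\big(t^*(1-u),\,t^*(1-u/2)\big),\qquad\big(t^*(1+u/2),\,t^*(1+u)\big).
\]
Each such p-value contributes at least $\kappa u/2$ to $Q_0$. By \eqref{eq:gbounds}, the number of the group's p-values in each interval is binomial with mean at least $ru/3$. By the Chernoff bound, it is below $ru/6$ with probability at most $e^{-ru/24}$. Thus
\[
\P(Y\ge u)\le\P(Q_0\ge\kappa ru^2/12)+2e^{-ru/24}.
\]
Integrating against $2u\,du$ gives
\begin{align}\label{eq:Yupper}
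\E[Y^2]\le\frac{12\,\E[Q_0]}{\kappa r}+\frac{2304}{r^2}.
\end{align}

\emph{Step 2: a nearby model.}
Let $z=r^{-1/3}$. Take $r_0$ so large that $z\le\min\{u_0,1/32\}$ and $1-z\ge\alpha(1+Kz)$. Let $\mathcal W=(t^*(1-z),t^*(1+z))$ and $w=\int_{\mathcal W}g$. By \eqref{eq:gbounds}, $w\le4z\pi_0t^*/\alpha=4zrd/n$. Since $\pi_0t^*/\alpha\le\int_0^{t^*}g\le1$, we also have $w\le4z$. In the chosen group only, keep $\pi_0$ and replace $g$ by
\[
\tilde g=g\,\frac{1-z\I_{\mathcal W}}{1-zw}.
\]
On $\mathcal W$ we have $g\ge\pi_0/(\alpha(1+Kz))$, so $\tilde g\ge\pi_0$ everywhere. The new model is therefore of the form \eqref{eq:model}. Write $\tilde\E$ for its expectation. The likelihood ratio of the $n$ observed pairs $(P_i,\X_i)$ has second moment
\[
\left(1+\frac{z^2w(1-w)}{d(1-zw)^2}\right)^n\le\left(1+\frac{8z^3r}{n}\right)^n\le e^8 .
\]
By the Cauchy--Schwarz inequality, $(\tilde\E[Y])^2\le e^8\,\E[Y^2]$.

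\emph{Step 3: validity forces $T$ to move.}
The new local FDR in the group satisfies $\tilde\ell\ge(1-zw)(1+z\I_{\mathcal W})\ell$. Validity in the new model says that $\tilde\E[\tilde\ell(T)\I_{\{T>0\}}]\le\alpha$. By the assumption on $\ell$,
\[
\frac{\ell(T)}{\alpha}\I_{\{T>0\}}\ge1-2KY,\qquad
\frac{\ell(T)}{\alpha}\I_{\mathcal W}(T)\ge\frac12\I_{\{Y<z\}}\ge\frac12\Big(1-\frac Yz\Big).
\]
For the first inequality, note that its right side is zero when $Y=u_0$. It follows that
\[
1+\frac z2-\Big(2K+\frac12\Big)\tilde\E[Y]\le\frac1{1-zw}\le1+8z^2\le1+\frac z4 .
\]
Hence $\tilde\E[Y]\ge z/(8K+2)$, and Step 2 gives $\E[Y^2]\ge e^{-8}(8K+2)^{-2}r^{-2/3}$. For $r_0$ large enough, \eqref{eq:Yupper} then yields $\E[Q_0]\ge cr^{1/3}$. Summing over the $d$ groups gives $cdr^{1/3}=c\,d^{2/3}R_0^{1/3}$.
\end{proof}

\subsection{Ancillary lemmas}
\begin{lemma}\label{lm:rho} (Pseudo-counts)
There are $\rho_1,\dots,\rho_n\ge0$, depending only on $\cF$ and the features, that satisfy \eqref{eq:rho}.
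\end{lemma}
\begin{proof}
Let $1,\phi_1,\dots,\phi_{d-1}$ be a basis of $\cF$, so that each $f\in\cF$ is $\tilde f\circ\phi$ for an affine function $\tilde f$. Let $\mathcal K$ be the convex hull of the points $\phi(\X_i)$. Let $k\le d-1$ be its dimension, and write its centroid as a convex combination $z=\sum_iq_i\phi(\X_i)$. Put $\rho_i=2dq_i$. If $k=0$, every $f$ is constant on the sample and \eqref{eq:rho} is clear. Otherwise we use Minkowski's centroid theorem \cite{bf1934}, which states that $z-(x-z)/k\in\mathcal K$ for every $x\in\mathcal K$. For $f\in\cF_+$, the function $\tilde f$ is nonnegative on $\mathcal K$. Evaluating it at this point gives $\tilde f(x)\le(k+1)\tilde f(z)\le d\sum_iq_if_i$.
\end{proof}

\begin{lemma}\label{lm:freedman} (Freedman's inequality \cite{freedman1975})
Let $S$ be a sum of martingale differences, each bounded in absolute value by $1$, whose conditional variances sum to at most $\sigma^2$. Then $\P(S>\sqrt{2\sigma^2L}+\frac23L)\le e^{-L}$ for every $L>0$.
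\end{lemma}

\begin{lemma}\label{lm:offset} (Offset maximal inequality)
Let $O_1,\dots,O_n$ be i.i.d. Let $\mathcal U$ be a class of functions bounded in absolute value by $b$, which give at most $N$ different vectors on any $2n$ points. For every $\eta>0$,
\[
\E\sup_{u\in\mathcal U}\sum_{i=1}^n\big(u(O_i)-\E[u]-\eta\E[u^2]\big)\le\Big(\frac3\eta+\frac{3\eta b^2}4\Big)\log N .
\]
\end{lemma}
\begin{proof}
Take an independent copy $O_1',\dots,O_n'$, and write $u_i=u(O_i)$ and $\tilde u_i=u(O_i')$. By Jensen's inequality, the left side is at most $\E\sup\sum_i(u_i-\tilde u_i-\eta\tilde u_i^2)$. We split the summand into two parts and exchange $O_i$ with $O_i'$ according to independent random signs $\sigma_i$. This gives the upper bound
\[
\E\sup\sum_i\Big[\sigma_i(u_i-\tilde u_i)-\frac\eta3(u_i^2+\tilde u_i^2)\Big]
+\frac\eta3\,\E\sup\sum_i\Big[\frac32\sigma_i(u_i^2-\tilde u_i^2)-\frac12(u_i^2+\tilde u_i^2)\Big].
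\]
Given both samples, each supremum is a maximum of at most $N$ sums $S$. We use $\cosh x\le e^{x^2/2}$, together with $(u_i-\tilde u_i)^2\le2(u_i^2+\tilde u_i^2)$ and $(u_i^2-\tilde u_i^2)^2\le b^2(u_i^2+\tilde u_i^2)$. These give $\E_\sigma[e^{\gamma S}]\le1$, with $\gamma=\eta/3$ for the first supremum and $\gamma=4/(9b^2)$ for the second. In each case $\E_\sigma[\max S]\le\gamma^{-1}\log N$, which proves the claim.
\end{proof}

\end{document}
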